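\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{{\bf x}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A sharp dimension threshold for generalized synchronization in relay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a relay unit is in generalized synchronization with the two systems that it synchronizes. For analytic units coupled instantaneously through one variable, and under explicit rank conditions, the answer is set by the pointwise dimension $D$ of the invariant measure and the number $d$ of variables of the relay. We prove that if $D<d$, relay synchronization forces the outer state to be almost surely a function of the relay state. If $D>d$, no such function exists: given the relay state, the outer state is spread over a set of dimension $D-d$. No genericity, hyperbolicity or strong coupling is assumed. For three R\"ossler oscillators the rank conditions hold at every nonzero coupling, and the function exists and is invertible whenever the three largest Lyapunov exponents have a negative sum. Finally, we prove existence and invertibility for $D<3$ in the piecewise linear circuits used in experiments.
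\end{abstract}

\maketitle

Two chaotic oscillators can fall onto a common trajectory even when no link joins them. In relay synchronization (RS) they do so through a third unit, which is coupled to both and follows a trajectory of its own. The effect has been observed in lasers \cite{fischer} and extends to networks, where the relay can be a whole layer or an incoherent cluster \cite{networks}. A basic question is how the state of the relay is related to that of the outer units. Guti\'errez {\it et al.} \cite{gutierrez} argued, from simulations of R\"ossler oscillators and from experiments on circuits, that the relation is generalized synchronization (GS) \cite{rulkov}, with the outer state an invertible function of the relay state. Their evidence consists of nearest-neighbor statistics and of the Lyapunov signature $\lambda_1>0=\lambda_2>\lambda_3$, which had been proposed as the criterion for GS under mutual coupling \cite{moskalenko}.

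For {\it unidirectional} coupling there is a rigorous theory \cite{stark}. A response that forgets its initial condition is a function of the past of the driver, and that past is fixed by the driver's present state. For {\it mutual} coupling the second step is missing, because the relay is not autonomous. The closest rigorous results come from embedding theory. Bara\'nski, Gutman and \'Spiewak showed that $k$ delayed readings of a {\it typical} observable determine the state almost surely if $k$ exceeds the Hausdorff dimension of the ergodic measure, and fail to do so if $k$ is below it \cite{bgs}. Such statements say nothing about a prescribed projection of a prescribed system, which is what the state of a relay is.

In this paper, we prove that a sharp dimension threshold holds for each individual relay system with single-variable coupling that meets explicit rank conditions. Below the threshold, RS implies GS. Above it, GS fails, and we find the exact size of the ambiguity. To our knowledge, neither half was available even for the model of Ref.~\cite{gutierrez}.

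We consider a relay $\x_1\in\R^d$ and identical outer units $\x_{2,3}\in\R^{n-d}$, governed by
\begin{equation}\label{full}
\begin{aligned}
\dot\x_1&=\f(\x_1)+\tfrac12[H(\x_2)+H(\x_3)]\,\g(\x_1),\\
\dot\x_{2,3}&={\bf G}(\x_{2,3},\x_1),
\end{aligned}
\end{equation}
where all functions are real analytic and $H$ is scalar. Diffusive self-coupling is absorbed in $\f$. On the RS manifold $\x_2=\x_3$, the state $p=(\x_1,\x_2)\in\R^n$ evolves under a flow $\Phi_t$, and the relay receives the input $w=H(\x_2)$. Dots denote derivatives along this flow.

Let $\mu$ be an ergodic probability measure of $\Phi_t$ with compact support, such as the natural measure of an attractor, and let $\nu$ be the law of $\x_1$. The dimension $D$ of $\mu$ is the least Hausdorff dimension of a set of full measure. We call $\mu$ exact dimensional if $\log\mu(B(p,r))/\log r\to D$ as $r\to0$ for almost every $p$. We say that GS holds if $\x_2=h(\x_1)$ almost surely for some Borel function $h$. By Lusin's theorem, $h$ is then continuous on compact sets of probability arbitrarily close to one. Conversely, if a continuous $h$ satisfies $|\x_2(t)-h(\x_1(t))|\to0$ along a trajectory with time average $\mu$, then GS holds in our sense.

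Three conditions will be used.

(R) {\it Relay synchronization.} We have $|\x_2-\x_3|\to0$ for each bounded solution of Eqs.~(\ref{full}) that starts with $(\x_1,\x_2)$ and $(\x_1,\x_3)$ in the support of $\mu$.

(C) {\it Controllability.} Set $J=\partial\f+w\,\partial\g$, $\g_0=\g$ and $\g_{j+1}=J\g_j-\dot\g_j$. The vectors $\g_0,\dots,\g_{d-1}$ are independent at some point of the support.

(O) {\it Observability.} The map $p\mapsto(\x_1,w,\dot w,\dots,w^{(n-d-1)})$ has rank $n$ at some point of the support.

Each rank condition then holds on an open set of full measure \cite{rank}.

\begin{theorem}
Assume {\rm (C)}.

{\rm (i)} If $D<d$, or more generally if $\nu$ is singular with respect to Lebesgue measure, then {\rm (R)} implies GS. Condition {\rm (R)} can be dropped if $\x_2$ is a Borel function of $\x_1,w,\dot w,\dots$

{\rm (ii)} If $D>d$, $\mu$ is exact dimensional and {\rm (O)} holds, then $\nu$ is absolutely continuous. For $\nu$-almost every $\x_1$, the conditional law of $\x_2$ has dimension $D-d$ and vanishes on all sets of smaller Hausdorff dimension. In particular GS fails, even if $h$ is allowed countably many branches.
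\end{theorem}

We first apply this to the R\"ossler relay of Ref.~\cite{gutierrez}. On the RS manifold it reads
\begin{equation}\label{rossler}
\begin{aligned}
\dot x_i&=-y_i-z_i,\\
\dot y_i&=x_i+a_iy_i+\sigma_i(y_j-y_i),\\
\dot z_i&=0.2+z_i(x_i-5.7),
\end{aligned}
\end{equation}
with $\{i,j\}=\{1,2\}$, $\sigma_1=2\sigma$ and $\sigma_2=\sigma$.

\begin{corollary}
Let $a_1,a_2$ be arbitrary and $\sigma\neq0$, and let $\mu$ be any compactly supported ergodic measure of Eqs.~(\ref{rossler}). If $D<3$, then $\x_2=h(\x_1)$ almost surely, with $h$ invertible between sets of full measure. If $D>3$ and $\mu$ is exact dimensional, then the conditional law of either state given the other has dimension $D-3$.
\end{corollary}

\begin{proof}
Let either unit $i$ play the role of the relay, with $w=\sigma_iy_j$ and $\g=(0,1,0)$. Then $\det(\g_0,\g_1,\g_2)=\pm z_i$. This cannot vanish on a whole orbit, since $\dot z_i=0.2$ where $z_i=0$, so (C) holds. The identities $x_j=\dot y_j-a_jy_j-\sigma_j(y_i-y_j)$ and $z_j=-\dot x_j-y_j$ express $\x_j$ linearly through $\x_i,w,\dot w,\ddot w$. This gives (O) and makes (R) unnecessary. The Theorem thus applies in both directions.
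\end{proof}

The Lyapunov spectrum enters through Ledrappier's inequality, by which $D$ is at most the Kaplan-Yorke dimension \cite{ledrappier}. Invertible GS is therefore guaranteed in Eqs.~(\ref{rossler}) when
\begin{equation}\label{lyap}
\lambda_1+\lambda_2+\lambda_3<0 .
\end{equation}
The exponents may be those along the RS manifold or those of the nine-dimensional system, whose three largest can only have a larger sum. For a spectrum with $\lambda_1>0=\lambda_2>\lambda_3$, condition (\ref{lyap}) reads $|\lambda_3|>\lambda_1$. If instead $|\lambda_3|<\lambda_1$ along the RS manifold, and $\mu$ is exact dimensional with $D$ given by the Kaplan-Yorke formula, then GS is absent although $\lambda_3<0$.

A simple example shows that RS and $\lambda_3<0$ do not suffice for GS in general. Split the Lorenz system in the manner of Pecora and Carroll \cite{pecora}, with the relay $\dot x=5(y_2+y_3)-10x$ and the outer units $\dot y_i=28x-y_i-xz_i$, $\dot z_i=xy_i-8z_i/3$. The quantity $(y_2-y_3)^2+(z_2-z_3)^2$ decays exponentially, so RS is global, and the Lorenz attractor \cite{tucker} has $\lambda_1>0=\lambda_2>\lambda_3$. Stationarity gives $\E(\dot x|x)=0$, so GS would force $\dot x=0$. The periodic orbits of this example also show that $D=d$ cannot be admitted in (i).

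We now prove part (i). Throughout, $C$ and $c$ denote positive constants that do not depend on the small scales involved. The first tool is a version of the theorem of De Philippis and Rindler \cite{dpr}, which was extended to Carnot groups in Ref.~\cite{pansu} and made quantitative in $\R^d$ in Ref.~\cite{bate}. We follow their idea of combining positivity with a weak-type estimate. Recall that vector fields satisfy H\"ormander's condition if they and their iterated Lie brackets span the tangent space.

\begin{lemma}\label{Lac}
Let the smooth fields $X_1,X_2$ satisfy H\"ormander's condition on an open set $U\subset\R^d$. Let $\nu$ be a finite positive measure on $U$, and let $A$ be a bounded Borel field of $2\times2$ matrices with
\[
\Big|\int\sum_jA_{ij}X_j\phi\,d\nu\Big|\le C\|\phi\|_\infty,\qquad i=1,2,
\]
for all $\phi\in C_c^\infty(U)$. Then $\nu$ is absolutely continuous on the set where $\det A\ne0$.
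\end{lemma}

\begin{proof}
It suffices to treat $\nu_0=\nu|_K$, where $K$ is a compact subset of a small ball $B_0$ and $A^{-1}$ is bounded on $K$. Regard a neighborhood of $B_0$ as part of a torus. Cut off $X_1,X_2$ away from $B_0$, and add fields $X_3,X_4,\dots$ that vanish on $B_0$, so that H\"ormander's condition holds on the whole torus. Let $\varrho$ be the control distance of these fields, and set $L=\sum_lX_l^*X_l$ and $P_s=e^{-sL}$.

We use three classical facts \cite{subelliptic}. The volume of $\varrho$-balls is doubling. One has $\|X_jX_l\phi\|_2\le C(\|L\phi\|_2+\|\phi\|_2)$. The kernel of $P_s$ is smooth, symmetric, nonnegative and of unit mass, and for $s\le1$
\begin{equation}\label{heat}
|X_{l_1}\cdots X_{l_i}P_s(x,y)|\le\frac{C_i\,e^{-c\varrho(x,y)^2/s}}{s^{i/2}\,|B(y,\sqrt s)|}.
\end{equation}

Given $\epsilon>0$, choose a smooth matrix field $\tilde A$, supported in $B_0$, within $\epsilon$ of $1_KA^{-1}$ in $L^1(\nu)$. Testing the hypothesis with $\tilde A_{li}\phi$ and summing over $i$ gives
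\begin{equation}\label{eta}
\Big|\int X_l\phi\,d\nu_0-\sum_j\int X_j\phi\,d\eta_{lj}\Big|\le C_\epsilon\|\phi\|_\infty .
\end{equation}
Here $\eta=(1_KI-\tilde AA)\nu$ has total variation $\|\eta\|\le C\epsilon$, and $\eta_{lj}=0$ if an index exceeds 2.

Put $u_s=P_s\nu_0$ and take $0<s_0<r^2<1$. Apply (\ref{eta}) to $X_lP_s\phi$, which is bounded by $Cs^{-1/2}\|\phi\|_\infty$. Since $-L=\sum_l(X_l+{\rm div}X_l)X_l$, integration over $s_0<s<r^2$ yields
\begin{equation}\label{rep}
\|u_{r^2}-u_{s_0}-T\eta\|_1\le C_\epsilon r,
\end{equation}
where $T\eta(x)=\sum_{l,j}\int k_{lj}(x,y)\,d\eta_{lj}(y)$ and
\[
k_{lj}(x,y)=\int_{s_0}^{r^2}(X_jX_l)_yP_s(x,y)\,ds .
\]

The following bounds are uniform in $s_0$ and $r$. The operator $T$ is bounded on $L^2$, because its adjoint has components $X_jX_l\int P_s\,ds$ and $L\int P_s\,ds=P_{s_0}-P_{r^2}$. By (\ref{heat}) and doubling, $|(X_i)_yk_{lj}|\le C/(\varrho\,|B(y,\varrho)|)$ with $\varrho=\varrho(x,y)$. Hence $T$ is of weak type $(1,1)$ \cite{cz}, also on measures, since its kernel is smooth.

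Next let $W$ be the operator with kernel $|B(y,r)|^{-1}(1+\varrho/r)^{-N}$, where $N$ is large and fixed. It is bounded on $L^1$, and its kernel varies by a bounded factor as $x$ ranges over a ball of radius $r$. By (\ref{heat}), a multiple of this kernel dominates $P_{r^2}(x,y)$ everywhere and $|k_{lj}|$ for $\varrho\ge r$. For a ball $B$ of radius $r$, split $\eta$ into its parts inside and outside $2B$. Kolmogorov's inequality for the first part and the kernel bound for the second give
\[
\int_B|T\eta|^{1/2}\le C|B|\inf_B(W|\eta|)^{1/2}.
\]
Summing over a cover with bounded overlap, we get
\[
\int(u_{r^2}|T\eta|)^{1/2}\le C\int(W\nu_0\,W|\eta|)^{1/2}\le C\sqrt\epsilon .
\]
Finally, $u_{s_0}$ is nonnegative and has the same integral as $u_{r^2}$. By (\ref{rep}),
\[
\begin{aligned}
\|u_{r^2}-u_{s_0}\|_1&=2\int(u_{r^2}-u_{s_0})_+\\
&\le2\int\min(u_{r^2},|T\eta|)+2C_\epsilon r\\
&\le C\sqrt\epsilon+2C_\epsilon r .
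\end{aligned}
\]
Thus $u_s$ is Cauchy in $L^1$ as $s\to0$, and its weak limit $\nu_0$ has a density.
\end{proof}

The consequence for a driven unit is that it cannot receive different inputs in the same state unless its statistics fill a positive volume.

\begin{lemma}\label{Linput}
Let $(\x,w)$ be a bounded stationary solution of $\dot\x=\f(\x)+w\g(\x)$, where $\f,\g$ are locally Lipschitz, and are smooth and satisfy H\"ormander's condition on an open set $U$. Suppose that $w,\dot w,\dots,w^{(k)}$ are uniformly Lipschitz in time and that the law $\nu$ of $\x$ is singular. Then, almost surely on $\{\x\in U\}$, these quantities are Borel functions of $\x$.
\end{lemma}

\begin{proof}
View $\f,\g$ as derivations. For $\phi\in C_c^\infty(U)$, the means of $\phi(\x)$ and $w\phi(\x)$ are constant in time. Hence
\[
\E[\f\phi+w\g\phi]=0,\qquad|\E[w\f\phi+w^2\g\phi]|\le C\|\phi\|_\infty .
\]
Lemma~\ref{Lac} applies with $X_1=\f$, $X_2=\g$ and $A_{ij}=\E(w^{i+j-2}|\x)$. Here $\det A={\rm Var}(w|\x)$. As $\nu$ is singular, this variance vanishes almost everywhere on $U$.

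Now regard $(\x,w)$ as the state and $\dot w$ as the input. The new fields $\f+w\g$ and $\partial_w$ have bracket $\pm\g$. Their brackets therefore generate, with smooth coefficients, $\partial_w$, $\g$, $\f$ and all brackets of $\f$ and $\g$, so H\"ormander's condition holds on $U\times\R$. The law of $(\x,w)$ is again singular. Thus $\dot w$ is a function of $(\x,w)$, and hence of $\x$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of part {\rm (i)}]
If $D<d$, then $\nu$ is singular, because projection does not raise dimension. Condition (C) implies H\"ormander's condition on an open set of full $\nu$-measure \cite{rank}. By Lemma~\ref{Linput}, all derivatives of $w$ are almost surely functions of $\x_1$. This proves the last sentence of (i).

All derivatives of $\x_1$ are then functions of $\x_1$ as well. By analyticity, $\x_1(0)$ almost surely determines $\x_1(t)$ and $w(t)$ for all real $t$. Draw $\x_1(0)$ from $\nu$, and draw $\x_2(0),\x_2'(0)$ independently from the conditional law. The two orbits of $\Phi_t$ share the signals $\x_1(t)$ and $w(t)$, so $(\x_1,\x_2,\x_2')$ solves Eqs.~(\ref{full}). By (R) and dominated convergence,
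\[
2\,\E\,{\rm Var}(\x_2(t)|\x_1(0))=\E|\x_2(t)-\x_2'(t)|^2\to0 .
\]
But $\x_1(0)$ is a function of $\x_1(t)$. The left side is therefore at least $2\,\E\,{\rm Var}(\x_2(t)|\x_1(t))$, which does not depend on $t$. This conditional variance must vanish.
\end{proof}

We turn to part (ii). Write $\pi p=\x_1$. Since $\mu$ is invariant, $\pi$ is as good as a typical member of the family $\pi\Phi_t$, an observation that Ledrappier and Lindenstrauss used for geodesic flows on surfaces \cite{ll}. We linearize this family on small cubes, as in Ref.~\cite{hs}, and apply a projection theorem for polynomials. Linearization is valid only over a limited range of scales, so the main task is an estimate that can be summed over all scales.

The linearized relay, $\delta\dot\x_1=J\delta\x_1+\g\,\delta w$, is first brought to the usual canonical form \cite{silverman}. Let $\ell_0(p)$ be the row vector with $\ell_0\g_j=0$ for $j<d-1$ and $\ell_0\g_{d-1}=1$, and set $\ell_{i+1}=\dot\ell_i+\ell_iJ$. From $\ell_{i+1}\g_j=\ell_i\g_{j+1}+d(\ell_i\g_j)/dt$ we find that $\ell_i\g_j$ is 0 for $i+j<d-1$ and 1 for $i+j=d-1$. The matrix $M(p)$ with rows $\ell_0,\dots,\ell_{d-1}$ is thus invertible, and $v=\ell_0\,\delta\x_1$ satisfies
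\[
(v,\dots,v^{(d-1)})=M\delta\x_1,\qquad v^{(d)}=\ell_d\,\delta\x_1+\delta w .
\]
By (O), the values $v,\dots,v^{(n-1)}$ determine the whole perturbation.

Choose a compact subset $F$ of the support, of measure close to one, on which both rank conditions hold and the limit defining $D$ is uniform. Set $m=\mu|_F$ and $m_Q=m|_Q$. Balls of radius $r$ have $m$-mass at most $r^{D-o(1)}$, and $F$ meets at most $r^{-D-o(1)}$ dyadic cubes of side $r$. Fix $t_*>0$ such that the rank conditions persist on $\Phi_tF$ for $|t|\le2t_*$.

In each dyadic cube $Q$ of side $\rho$ that meets $F$, pick a point $p_Q\in F$. For $p\in Q$, let $v_p(t)$ be the signal $v$ generated along the orbit of $p_Q$ by the initial perturbation $p-p_Q$, and put
\[
Z^j_t(p)=(v_p,\dot v_p,\dots,v_p^{(j-1)})(t).
\]
These maps are affine in $p$, with uniformly bounded coefficients for each $j$, and $|Z^n_t(p)-Z^n_t(p')|\ge c|p-p'|$.

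The projection theorem that we need is due to Jeon and Oh \cite{jo}, building on work of Gan, Guo and Wang \cite{ggw}. For ${\bf c}\in\R^N$, let $\Pi_s{\bf c}\in\R^j$ list the derivatives of order $0,\dots,j-1$ of the polynomial $\sum_{i<N}c_is^i/i!$. If $j<\alpha<N$, there is $q>1$ with the following property. Every probability measure $\hat m$ on a fixed ball, with $\hat m(B({\bf c},r))\le Kr^\alpha$ for all ${\bf c}$ and $r$, satisfies
\begin{equation}\label{JO}
\int_0^1\|\Pi_s\hat m\|_q^q\,ds\le CK^{q-1}.
\end{equation}

\begin{lemma}\label{Lflat}
Fix $\epsilon\in(0,1)$, $C_0>0$ and $j\in\{d,d+1\}$. Let $\rho^2\le\rho_2\le\rho_1\le\rho$, with $\rho_1$ dyadic, and put $\varsigma=\rho_2/\rho_1$. Call $p$ regular at time $t$ if, for the dyadic cube $Q'\ni p$ of side $\rho_1$,
\begin{multline*}
m\{p'\in Q':|Z^j_t(p')-Z^j_t(p)|\le C_0\rho_2\}\\
\le\rho^{-\epsilon}\varsigma^{\min(j,D)}m(Q').
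\end{multline*}
Then the irregular pairs $(t,p)$ with $|t|\le t_*$ have $dt\otimes m$-measure at most $C\rho^c$.
\end{lemma}

\begin{proof}
Cubes with $m(Q')<\rho_1^D\rho^{\epsilon/4}$ carry total mass at most $\rho^{\epsilon/4-o(1)}$ and can be discarded. Rescale any other cube to unit size and normalize its measure. A ball of radius $r\ge\varsigma$ then has mass at most $\rho^{-\epsilon/2}r^D$.

Put $\epsilon'=\epsilon/(4n^2+4)$, and fix $N>n+1$ with $N\epsilon'\ge1$. Divide time into intervals $t=t_1+\rho^{\epsilon'}s$, $0\le s\le1$. On each of them, with $p_0\in Q'$ fixed, expand $(v_p-v_{p_0})/\rho_1$ in its Taylor polynomial in $s$ with $N$ coefficients ${\bf c}(p)$. The error in $C^d[0,1]$ is $O(\rho)$, hence $O(\varsigma)$. The vector ${\bf c}(p)$ is bounded, and
\[
|{\bf c}(p)-{\bf c}(p')|\ge c\rho^{n\epsilon'}|p-p'|/\rho_1 .
\]
Let $\hat m$ be the law of ${\bf c}(p)$, averaged over a ball of radius $\varsigma$. It satisfies the hypothesis of (\ref{JO}) with
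\[
\alpha=j+\epsilon',\qquad K=C\rho^{-3\epsilon/4}\varsigma^{\min(j,D)-j}.
\]
Let $\Theta(t,p)$ be the left side of the inequality in the lemma, divided by $m(Q')$. It is at most the $\Pi_s\hat m$-mass of the ball of radius $C\varsigma$ around $\Pi_s{\bf c}(p)$. By the inequalities of H\"older and Young, the mean of $(\Theta/\varsigma^j)^{q-1}$ over $p\in Q'$ is at most $C\|\Pi_s\hat m\|_q^q$. Now (\ref{JO}) and Chebyshev's inequality show that the irregular fraction is at most $C\rho^{\epsilon(q-1)/4}$.
\end{proof}

Next we introduce a smoothing adapted to the dynamics. Fix $0<\theta<1/(2d+4)$, and set
\[
\beta=\min(D-d,1),\qquad\tau=\rho^\theta,\qquad\kappa=\tau^{\beta/4}.
\]
Let $R_\rho$ be the diagonal matrix with entries $r_j=\rho\tau^{d+1-j}/\kappa$, $0\le j<d$. Let $\zeta$ be a random vector with a smooth, compactly supported density $\varphi$. For a measure $m'\le m$, define $S^t_\rho m'$ as the image of $m'\otimes\varphi$ under
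\[
(p,\zeta)\mapsto\pi\Phi_tp+M(\Phi_tp)^{-1}R_\rho\zeta .
\]
The next lemma states that refining the smoothing has little effect. Different parts of a cube are driven by different inputs, so their fine structures slide past each other and cancel. This is the mechanism of velocity averaging in kinetic theory \cite{golse}.

\begin{lemma}\label{Lsum}
Summing over the dyadic cubes of side $\rho$,
\[
\sum_Q\int_0^{t_*}\|S^t_\rho m_Q-S^t_{\rho/2}m_Q\|_1\,dt\le C\rho^c .
\]
\end{lemma}

\begin{proof}
Write $R=R_\rho$. The matrix $R^{-1}R_{\rho/2}$ does not depend on $\rho$. Hence the difference $\psi$ of the densities of $\zeta$ and $R^{-1}R_{\rho/2}\zeta$ is a fixed test function with zero integral. In the coordinates $R^{-1}M(\Phi_tp_Q)(\x_1-\pi\Phi_tp_Q)$, the nonlinearity of the flow and the variation of $M$ over $Q$ cause errors $O(\rho^2/r_0+\rho r_{d-1}/r_0)=O(\kappa)$. Up to $C\kappa\,m(Q)$, the norm in the lemma thus equals $\|\psi*(R^{-1}Z^d_tm_Q)\|_1$. Any further displacement of the points by $O(\kappa)$ has the same cost.

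Consider a window $t=t_0+\tau s$, $0\le s\le1$. Split $Q$ into dyadic cubes $Q'$ of side $\rho'$, the largest dyadic number not exceeding $\rho\tau$. For each $Q'$ there is an integer $k=k(Q')$ such that $v_p^{(d)}=\rho\tau(k+O(1))$ for all $p\in Q'$, throughout the window. The vector $Y=R^{-1}Z^d_t(p)$ obeys $dY_j/ds=Y_{j+1}$ for $j<d-1$, and $dY_{d-1}/ds=\kappa k+O(\kappa)$. Therefore
\begin{equation}\label{rigid}
Y(s)=e^{s\mathcal N}[Y(0)+\kappa k\,\Gamma(s)]+O(\kappa),
\end{equation}
where $\mathcal N$ is the nilpotent shift, $\Gamma(s)=\int_0^se^{-s'\mathcal N}{\bf e}\,ds'$, and ${\bf e}$ is the last basis vector.

Put $\epsilon=\theta\beta/(64d)$, so that $\kappa^{1/(8d)}=\rho^{2\epsilon}$. Keep only the points that are regular at time $t_0$, with $C_0$ large, for both
\[
(j,\rho_1,\rho_2)=(d,\rho',\rho'\tau^d)\quad\text{and}\quad(d+1,\rho,\rho').
\]
For each such point, spread $Z^d_{t_0}(p)$ uniformly over a centered cube of side $\rho'\tau^d$. This displaces $Y(0)$ by $O(\kappa)$. Let $u_{Q'}$ be the resulting density of $Y(0)$ from the cube $Q'$, and put $V=\rho'^d/\det R$. The first regularity condition gives
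\begin{equation}\label{uQ}
u_{Q'}\le C\rho^{-\epsilon}m(Q')/V .
\end{equation}
Let $u_k$ be the sum of the $u_{Q'}$ with $k(Q')=k$. On all the cubes that contribute to $u_k$ at a given point, the values of $Z^{d+1}_{t_0}$ agree within $C\rho'$. The second condition therefore gives
\begin{equation}\label{uk}
u_k\le C\rho^{-2\epsilon}\tau^{d+\beta}m(Q)/V .
\end{equation}

Let $u^s_{Q'}$ be the image of $u_{Q'}$ under the motion (\ref{rigid}) without its error term, and let $u^s=\sum_{Q'}u^s_{Q'}$. Each $u^s_{Q'}$ is supported in a box with sides $C\rho'/r_j\ge1/\kappa$ and volume $CV$. All of them lie in one box with sides $C\rho/r_j$ and volume $C\tau^{-d}V$. With $\eta=(e^{-s\mathcal N})^{\top}\xi$ and $\omega(s)=\xi\cdot\Gamma(s)$, we have $|\eta|\asymp|\xi|$, $\eta_{d-1}=\omega'(s)$ and
\[
\widehat{u^s}(\eta)=\sum_k\hat u_k(\xi)\,e^{-i\kappa k\omega(s)} .
\]
Write $\psi=\psi_1+\psi_2$, where $\psi_2$ is the average of $\psi$ over a centered segment of length $2/\kappa$ parallel to ${\bf e}$. Thus $\hat\psi_2=\hat\psi\,{\rm sinc}(\eta_{d-1}/\kappa)$. Convolution with either part preserves the support bounds, up to constants.

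For the first part, $|\hat\psi_1(\eta)|^2\le C\kappa^{-1}|\omega'(s)|/(1+|\xi|)$. The polynomial $\omega$ has at most $d$ monotone pieces and is bounded by $C|\xi|$. Changing variables to $\omega$ and using Parseval's identity on each period $2\pi/\kappa$, we obtain
\[
\int_0^1|\omega'|\,|\widehat{u^s}(\eta)|^2ds\le C(|\xi|+\kappa^{-1})\sum_k|\hat u_k(\xi)|^2 .
\]
Hence $\int_0^1\|\psi_1*u^s\|_2^2\,ds\le C\kappa^{-2}\sum_k\|u_k\|_2^2$. By (\ref{uk}) and the Cauchy-Schwarz inequality on the support,
\[
\int_0^1\|\psi_1*u^s\|_1ds\le C\rho^{-\epsilon}\kappa^{-1}\tau^{\beta/2}m(Q)\le C\rho^{\epsilon}m(Q).
\]

For the second part, we claim that $\int_0^1|\hat\psi_2(\eta)|^2ds\le C\kappa^{1/(4d)}$ for every $\xi$. If $|\xi|\le\kappa^{1/2}$, this follows from $\hat\psi(0)=0$. Otherwise, $\omega'$ is a polynomial of degree less than $d$ whose coefficient vector has norm at least $c\kappa^{1/2}$. It is smaller than $\kappa^{3/4}$ in modulus only on a set of measure at most $C\kappa^{1/(4d)}$, and elsewhere the sinc factor is at most $\kappa^{1/4}$ in modulus. Applying the claim to each cube separately, with (\ref{uQ}) and Cauchy-Schwarz, gives
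\[
\int_0^1\|\psi_2*u^s_{Q'}\|_1ds\le C\kappa^{1/(8d)}V^{1/2}\|u_{Q'}\|_2\le C\rho^{\epsilon}m(Q').
\]

The discarded points contribute at most $\|\psi\|_1$ times their mass. Sum over all cubes, integrate over $-\tau\le t_0\le t_*$, and use Lemma~\ref{Lflat}.
\end{proof}

\begin{proof}[Proof of part {\rm (ii)}]
As $\rho\to0$, $S^t_\rho m'$ tends weakly to $\pi\Phi_tm'$. Fix a dyadic $\rho$ and sum Lemma~\ref{Lsum} over the scales $\rho,\rho/2,\dots$, each cube being a union of smaller ones. For almost every $t$, the measures $\pi\Phi_tm_Q$ then have densities $u_{t,Q}$, and
\[
\sum_Q\int_0^{t_*}\|u_{t,Q}-S^t_\rho m_Q\|_1\,dt\le C\rho^c .
\]
Put $\gamma=D-d-(d+1)^2\theta$. For small $\rho$,
\[
S^t_\rho m_Q\le Cm(Q)/\det R_\rho\le\rho^\gamma .
\]
The points $p\in Q$ with $u_{t,Q}(\pi\Phi_tp)>2\rho^\gamma$ therefore have mass at most $2\|u_{t,Q}-S^t_\rho m_Q\|_1$. By the Borel-Cantelli lemma, for almost every $t$ and $m$-almost every $p$, the cubes $Q\ni p$ satisfy $u_{t,Q}(\pi\Phi_tp)\le2\rho^\gamma$ for all small $\rho$.

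Fix such a $t$, and let $u_t$ be the density of $\pi\Phi_tm$. The conditional law of $m$ given $\pi\Phi_tp=\x_1$ assigns to $Q$ the mass $u_{t,Q}(\x_1)/u_t(\x_1)$. By the mass distribution principle, it vanishes on sets of dimension less than $\gamma$. Since $\Phi_t$ is smooth and preserves $\mu$, the same conclusions hold for the projection $\pi$ and the restriction of $\mu$ to $\Phi_tF$. Letting $\mu(F)\to1$ and $\theta\to0$ along sequences proves the absolute continuity of $\nu$ and the lower bound $D-d$.

For the upper bound, take a set of full measure and dimension $D$. Its slice over Lebesgue-almost every $\x_1$, and hence over $\nu$-almost every $\x_1$, has dimension at most $D-d$ \cite{mattila}.
\end{proof}

Finally, we consider the electronic circuits of Ref.~\cite{gutierrez}, which are not analytic. On the RS manifold, and in rescaled time, they obey
\begin{equation}\label{circuit}
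\begin{aligned}
\dot x_i&=-b_1x_i-b_2y_i-b_3z_i+\sigma_i(x_j-x_i),\\
\dot y_i&=x_i-\upsilon_iy_i,\\
\dot z_i&=b_4\max(x_i-3,0)-z_i,
\end{aligned}
\end{equation}
with $b_2,b_3,b_4,\sigma_i>0$ and $\upsilon_i\neq1$. We claim that invertible GS holds for every compactly supported ergodic measure with $D<3$ under which each $x_i$ exceeds 3 with positive probability.

Indeed, ergodicity and the third equation give $z_i>0$ almost surely. Take $\g=(1,0,0)$. For $x_i<3$ and $z_i>0$, the fields $\f,\g,[\f,\g]$ are independent. For $x_i>3$, the fields $\g,[\f,\g],[\f,[\f,\g]]$ are independent because $\upsilon_i\ne1$. The signals $x_j,\dot x_j,\ddot x_j$ are Lipschitz in time, so by Lemma~\ref{Linput} they are functions of $\x_i$ off the plane $x_i=3$.

On that plane, we use the fact that a Lipschitz function of time has zero derivative almost everywhere on each level set. Thus $\dot x_i=0$ almost surely there, which makes $x_j$ an affine function of $\x_i$. Two more differentiations give the same for $\dot x_j$ and $\ddot x_j$. In either case, $\dot x_j$ and $\ddot x_j$ determine $b_2y_j+b_3z_j$ and $b_2\upsilon_jy_j+b_3z_j$, and hence $\x_j$. Exchanging $i$ and $j$ gives the inverse function.

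In summary, we have proved that, for relay systems with one coupling variable and under conditions (R), (C) and (O), GS is governed by the comparison between the dimension of the invariant measure and the number of variables of the relay. For the R\"ossler model, the invertible relation reported in Ref.~\cite{gutierrez} exists almost surely whenever $D<3$, in particular under condition (\ref{lyap}), and it does not exist for exact dimensional measures with $D>3$. The results concern the given equations and not typical perturbations of them. We have not computed $D$ at particular parameter values. The continuity of $h$ on the whole attractor, the case $D=d$ with $\nu$ not singular, and coupling through several variables remain open.

\begin{thebibliography}{99}
\bibitem{rank} Each rank condition says that an analytic determinant is nonzero. It then holds on an open set of positive measure, which almost every orbit visits. Along such an orbit the zeros are isolated, so by Fubini's theorem the condition holds almost everywhere. Moreover, for any vector field $X(\x_1)$ one has $JX-\dot X=-[\f,X]-w[\g,X]$. By induction, each $\g_j$ is a combination of $\g$ and iterated brackets of $\f,\g$, with coefficients depending on $p$. Hence $\f,\g$ satisfy H\"ormander's condition at $\x_1$ whenever the $\g_j$ span $\R^d$ at $p$.
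\end{thebibliography}

\end{document}
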